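\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[english]{babel}

\newcommand{\D}{\mathcal D}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\tw}{tw}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof that algebraically grid-like graphs have large tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wei\ss{}auer proved that a graph has tree-width at least~$k$ if, for some rational edge-lengths, it has a geodesic cycle of length at least~$2rk$ that is an $\mathbb{F}_2$-sum of cycles of length at most~$r$.

We give a short, self-contained proof by a parity argument. It applies to real edge-lengths and only needs the cycle to be longer than $r(k-1)$, which is best possible for every $k \geq 4$.
\end{abstract}

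\section{Introduction}

The perimeter of a large grid and the rim of a large wheel are both long cycles that can be written as $\mathbb{F}_2$-sums of short ones. Yet the grid has large tree-width and the wheel does not. Wei\ss{}auer~\cite{W} showed that shortcuts, such as those through the hub of the wheel, are the only way in which a graph with such a cycle can keep its tree-width small.

To state his result, let~$G$ be a finite graph with a \emph{length-function} $\ell \colon E(G) \to \mathbb{R}_{>0}$. We identify paths and cycles with their edge sets, and call $\ell(A) := \sum_{e \in A} \ell(e)$ the \emph{length} of a set $A \sub E(G)$. The \emph{sum} of sets is their $\mathbb{F}_2$-sum, or symmetric difference, written~$\oplus$. A cycle~$C$ is \emph{$\ell$-geodesic} if for every path in~$G$ with both ends on~$C$ there is a path in~$C$ with the same ends and no greater length.

\begin{theorem}[{\cite[Theorem~1]{W}}] \label{original}
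Let~$k$ be a positive integer, $r>0$, and~$\ell$ a rational-valued length-function on a graph~$G$. If some $\ell$-geodesic cycle of length at least~$2rk$ is a sum of cycles of length at most~$r$, then $\tw(G) \geq k$.
\end{theorem}

We give a simpler proof, which also doubles the bound and does not need rationality.

\begin{theorem} \label{main}
Let~$G$ be a graph with length-function~$\ell$, and let $r > 0$. If an $\ell$-geodesic cycle~$C$ in~$G$ is a sum of cycles of length at most~$r$, then
\[
\ell(C) \leq r \cdot \tw(G).
\]
\end{theorem}

The only earlier proof of Theorem~\ref{original} that we know is the one in~\cite{W}. It first subdivides~$G$ to obtain unit lengths. Its main step enlarges a separator to a family of clusters that are pairwise far apart and meet~$C$ in short arcs, by extracting balls of carefully chosen radii in a carefully chosen order. A parity argument is then applied to these clusters. We need neither the subdivision nor the clusters. We apply parity to the separator itself, however it meets~$C$, and compare total lengths.

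Theorem~\ref{main} also contains the following result of Hamann and Wei\ss{}auer on graphs with unit lengths, which Theorem~\ref{original} misses by a factor of two.

\begin{theorem}[{\cite[Corollary~3]{HW}}] \label{cycle space}
If the cycles of length at most~$p$ generate the cycle space of~$G$, then every geodesic cycle of~$G$ has length at most $p \cdot \tw(G)$.
\end{theorem}

We borrow one idea from its proof in~\cite[Section~5]{HW}, which builds on work of Diestel and M\"uller~\cite{DM}: to link up a part~$X$ of a tree-decomposition by at most $|X|-1$ paths, each no longer than half a short cycle. There, the assumption on the whole cycle space ensures that the result is connected. Here it need not be, and our point is that connectedness can be dispensed with. Summing parities over the short cycles, as we do in Lemma~\ref{short cycles}, also occurs in~\cite{HW,W}, and our handling of odd-degree vertices is standard in the theory of $T$-joins, see~\cite{EJ}.

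\section{Proof of Theorem~\ref{main}}

Say that $X \sub V(G)$ \emph{guards} $B \sub E(G)$ if~$X$ contains every vertex that is incident both with an edge in~$B$ and with an edge not in~$B$. Tree-width enters only through an edge version of the usual balanced separator lemma of Robertson and Seymour~\cite{RS}. We include the standard argument.

\begin{lemma} \label{separator}
Let~$G$ be a graph with length-function~$\ell$, and~$C$ a cycle in~$G$ with no edge longer than $\ell(C)/2$. Then there is a non-empty set~$X$ of at most $\tw(G)+1$ vertices such that
\begin{equation} \label{split} \tag{$*$}
\parbox{0.82\textwidth}{$E(G)$ can be partitioned into three possibly empty sets $B_1, B_2, B_3$, each guarded by~$X$ and satisfying $\ell(C \cap B_i) \leq \ell(C)/2$.}
\end{equation}
\end{lemma}

\begin{proof}
Call $\ell(C \cap B)$ the \emph{weight} of $B \sub E(G)$. Take a rooted tree-decomposition $(T, (V_t)_{t \in T})$ of minimum width with non-empty parts, and assign each edge of~$G$ to one node whose part contains both its ends. Choose~$t$ farthest from the root such that the edges assigned to~$t$ and its descendants have total weight greater than $\ell(C)/2$, and let $X := V_t$.

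For each component of $T-t$, let the edges assigned to its nodes form a class, and let each edge assigned to~$t$ form a class on its own. Every class has weight at most $\ell(C)/2$. Every class is guarded by~$X$, since a vertex outside~$X$ occurs in the parts of only one component of $T-t$. While there are four or more classes, merge the two lightest; this preserves both properties.
\end{proof}

It remains to show that a set with property~\eqref{split} must be large.

\begin{theorem} \label{precise}
Let $G$, $\ell$, $r$ and~$C$ be as in Theorem~\ref{main}. If a non-empty set $X \sub V(G)$ satisfies~\eqref{split}, then $\ell(C) \leq r(|X|-1)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Theorem~\ref{precise}]
As~$C$ is $\ell$-geodesic, we may suppose that none of its edges is longer than $\ell(C)/2$. Indeed, an edge $e \in C$ lies on one of the cycles that sum to~$C$, so $\ell(e) \leq r$; if $\ell(e) > \ell(C)/2$, then $\ell(C) < 2r \leq r \cdot \tw(G)$, because a graph with a cycle has tree-width at least~$2$. Now apply Theorem~\ref{precise} to the set~$X$ from Lemma~\ref{separator}.
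\end{proof}

For $A \sub E(G)$, let~$\partial A$ be the set of vertices incident with an odd number of edges of~$A$. Then $|\partial A|$ is even and $\partial(A \oplus A') = \partial A \oplus \partial A'$. We prove one lemma for each of the two assumptions on~$C$, beginning with the algebraic one.

\begin{lemma} \label{short cycles}
Let~$C$ be a sum of cycles of length at most~$r$, and let $X \sub V(G)$ be non-empty. Then there is a set $F \sub E(G)$ with $\ell(F) \leq (|X|-1)\,r/2$ such that, for every~$B$ guarded by~$X$, some $J \sub F$ satisfies $\partial J = \partial (C \cap B)$.
\end{lemma}

\begin{proof}
Write $C = \bigoplus \D$, where~$\D$ consists of cycles of length at most~$r$. Start with $F = \emptyset$. While some $D \in \D$ contains two vertices of~$X$ that are not joined by a path in~$F$, add to~$F$ a shortest arc of~$D$ between them. Each step adds length at most~$r/2$ and reduces the number of components of $(V(G),F)$ that meet~$X$, so there are at most $|X|-1$ steps.

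Let~$B$ be guarded by~$X$ and let $D \in \D$. Then $\partial(D \cap B) \sub X \cap V(D)$, so we can pair up the vertices of $\partial (D \cap B)$ and join each pair by a path in~$F$. The sum~$J_D$ of these paths satisfies $\partial J_D = \partial (D \cap B)$. Since $C \cap B = \bigoplus_{D \in \D} (D \cap B)$, we can take $J := \bigoplus_{D \in \D} J_D$.
\end{proof}

The second lemma extends the defining property of a geodesic cycle from arcs to arbitrary sets of its edges.

\begin{lemma} \label{geodesic}
Let~$C$ be an $\ell$-geodesic cycle and $A \sub C$ with $\ell(A) \leq \ell(C)/2$. Then every $J \sub E(G)$ with $\partial J = \partial A$ satisfies $\ell(J) \geq \ell(A)$.
\end{lemma}

\begin{proof}
By repeatedly removing a path between two vertices of odd degree, we find edge-disjoint paths in~$J$ whose ends pair up the vertices of $\partial J \sub V(C)$. Replace each by a path in~$C$ with the same ends and no greater length. The sum $A' \sub C$ of the new paths satisfies $\ell(A') \leq \ell(J)$ and $\partial (A \oplus A') = \emptyset$. As~$C$ is a cycle, $A \oplus A'$ is therefore empty or all of~$C$. So~$A'$ is~$A$ or $C \setminus A$, and in both cases $\ell(A') \geq \ell(A)$.
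\end{proof}

\begin{proof}[Proof of Theorem~\ref{precise}]
Let $B_1, B_2, B_3$ be as in~\eqref{split} and put $A_i := C \cap B_i$. Take~$F$ from Lemma~\ref{short cycles}, and $J_1, J_2 \sub F$ with $\partial J_1 = \partial A_1$ and $\partial J_2 = \partial A_2$. Since $A_3 = C \oplus A_1 \oplus A_2$ and $\partial C = \emptyset$, the set $J_3 := J_1 \oplus J_2 \sub F$ satisfies $\partial J_3 = \partial A_3$. No edge lies in all three of $J_1, J_2, J_3$, so Lemma~\ref{geodesic} gives
\[
\ell(C) = \sum_{i=1}^3 \ell(A_i) \leq \sum_{i=1}^3 \ell(J_i) \leq 2\,\ell(F) \leq r(|X|-1). \qedhere
\]
\end{proof}

\section{Remarks}

Two further forms of Theorem~\ref{original} appear in~\cite{W}, and both follow from the above. They concern a cycle~$C$ that is a sum of cycles with at most~$p$ edges each.

In the first, distances along~$C$ exceed those in~$G$ by a factor of at most $\gamma \geq 1$. Giving length~$1$ to the edges of~$C$ and length~$\gamma$ to all others makes~$C$ geodesic, so Theorem~\ref{main} yields $|C| \leq \gamma p \cdot \tw(G)$.

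In the second,~\cite[Theorem~4]{W}, the cycle is geodesic for $\ell \equiv 1$ and $|C| \geq 4dk$, where $d := \lfloor p/2 \rfloor$. The assertion is that whenever $|X| \leq k$, at least half of~$V(C)$ lies in one component of $G-X$. To see this, assume $X \neq \emptyset$. The arcs used in Lemma~\ref{short cycles} now have length at most~$d$, so the conclusions of that lemma and of Theorem~\ref{precise} hold with~$2d$ in place of~$r$. Hence~\eqref{split} fails. Partition~$E(G)$ into the single edges within~$X$ and, for each component of $G-X$, the set of edges incident with it. As these classes cannot be merged to give~\eqref{split}, some component~$Q$ is incident with more than half the edges of~$C$. By Lemmas~\ref{short cycles} and~\ref{geodesic}, the set~$A$ of the other edges of~$C$ has size at most $d(k-1)$. A vertex of~$C$ outside~$Q$ and~$X$ is incident with two edges of~$A$, so~$Q$ misses at most $k + |A| \leq 2dk \leq |C|/2$ vertices of~$C$.

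We close by showing that the bound in Theorem~\ref{main} cannot be lowered for any value of the tree-width greater than two.

\begin{proposition}
For every integer $k \geq 3$ and every $\varepsilon > 0$ there is a graph~$G$ of tree-width at most~$k$ with a length-function~$\ell$ and an $\ell$-geodesic cycle of length~$2k$ that is a sum of cycles of length at most $2 + 2\varepsilon$.
\end{proposition}

\begin{proof}
Let~$S$ be a tree with~$k$ edges and exactly three leaves, and fix an integer $N \geq k/\varepsilon$. For each of the three paths $P = P_0$ between leaves of~$S$, add copies $P_1, \ldots, P_N$ of~$P$ with the same ends and new inner vertices. For $1 \leq j \leq N$, join every inner vertex of~$P_j$ to its counterpart on~$P_{j-1}$ by an edge, called a \emph{rung}. The paths $P_0, \ldots, P_N$ and their rungs form the \emph{strip} of~$P$. Let~$G$ be the union of the three strips, where rungs have length~$\varepsilon$ and all other edges have length~$1$.

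Every edge of~$S$ lies on exactly two of the three paths~$P_0$. Hence the three paths~$P_N$ form a cycle~$C$ of length~$2k$, and~$C$ is the sum of the cycles $P_{j-1} \oplus P_j$ over all~$j$ and all strips. The rungs divide these cycles into triangles and quadrilaterals of length at most $2+2\varepsilon$.

For a tree-decomposition, take~$V(S)$ as a central part and attach a path of parts for each strip, starting with~$V(P_0)$. Pass from $V(P_{j-1})$ to~$V(P_j)$ by alternately inserting an inner vertex of~$P_j$ and deleting its counterpart on~$P_{j-1}$. As~$P$ misses a leaf of~$S$, every part has at most $|V(S)| = k+1$ vertices.

To show that~$C$ is $\ell$-geodesic, it suffices to consider a path~$R$ that meets~$C$ exactly in its ends $a,b$, and to find an $a$--$b$ walk in~$C$ that is no longer. If~$R$ has no inner vertex in~$S$, then it lies in a single strip, and we project it onto~$P_N$ by contracting the rungs. If~$a$ and~$b$ are both leaves of~$S$, then projecting~$R$ onto~$S$ shows that it is at least as long as the $a$--$b$ path~$P$ in~$S$, and hence as $P_N \sub C$. In the remaining case, $R$ leads from an inner vertex of some~$P_N$ to~$S$ without passing through a leaf of~$S$. It then uses at least~$N$ rungs, so $\ell(R) \geq k = \ell(C)/2$.
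\end{proof}

\end{document}
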